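\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title{\bf $p$-harmonic flows into closed manifolds for $1<p<n$: $h$-principle and ill-posedness in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an $h$-principle for the $p$-harmonic flow from a domain of $\R^n$ into an arbitrary closed manifold, for all $1<p<n$: every smooth path of maps is a weak limit of exact solutions. These solutions are continuous in time with values in $W^{1,p}$, and each term of the equation is continuous with values in $L^1$. As a consequence, smooth data admit global solutions of bounded energy for every target, and uniqueness fails in this class even if the energy is required to be nonincreasing. The results include the harmonic map heat flow in dimensions $n\geq3$.
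\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded open set, let $p>1$, and let $N\subset\R^m$ be a smooth, compact, connected submanifold of positive dimension without boundary. The $p$-energy of a map $u:\Omega\to N$ is
\[
E(u):=\frac1p\int_\Omega|\nabla u|^p\,dx,
\]
and its gradient flow is the $p$-harmonic flow
\begin{equation}\label{flow}
\partial_tu=\tau(u):=\Delta_pu+|\nabla u|^{p-2}A(u)(\nabla u,\nabla u).
\end{equation}
Here $\Delta_pu=\dv a(\nabla u)$ with $a(\xi)=|\xi|^{p-2}\xi$, and $A$ is the second fundamental form of $N$, with the sign for which geodesics satisfy $\gamma''+A(\gamma)(\gamma',\gamma')=0$. For the unit sphere, the last term in \eqref{flow} is $|\nabla u|^pu$. For $p=2$, \eqref{flow} is the harmonic map heat flow of Eells and Sampson \cite{ES}. The system arises in models of liquid crystals, ferromagnets and color images; see \cite{BFP,IM} and the references there.

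Global weak solutions with $\partial_tu\in L^2$ were constructed for general targets by Chen and Struwe \cite{CS} when $p=2$ and by Misawa \cite{Mi19} when $p>2$; the case of spheres goes back to \cite{CHH}. For $1<p<2$ they are known for spheres \cite{Mi02,BFP}, for targets of nonpositive curvature \cite{FR02} and for small data \cite{FR03}, but we know of no result covering large data and all targets. For $p=n=2$, weak solutions with nonincreasing energy are unique \cite{Fr}. Examples of non-uniqueness have been obtained from singular initial data \cite{Co,Hu,GGM}, and by attaching bubbles or point singularities to symmetric solutions \cite{BPH,To,BPP}. These examples have $\partial_tu\in L^2$, and they rely on particular targets and particular data.

Our starting point is the work of Iagar and Moll \cite{IM} on rotationally symmetric flows from the disk $D^2$ to $S^2$ with $1<p<2$. They showed that the Dirichlet problem is locally well-posed among classical solutions, and that these solutions blow up in finite time when the boundary value is large. One is thus led to work in the energy space $W^{1,p}$, and to ask whether the problem is globally solvable there and how much of its well-posedness survives.

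We show that for $1<p<n$ the problem is globally solvable in the energy space, for every target and all smooth data, and that it is ill-posed there in a strong sense: the equation places no restriction on the smooth weak limits of its solutions. No assumption is made on the curvature, topology or symmetry of $N$.

\medskip

We write $\|\cdot\|_q$ for the $L^q$ norm in the space variable, and $\nabla$ always refers to that variable. For a bounded open set $D$, let $\Y(D)$ be the set of $u\in W^{1,p}(D;\R^m)$ with $\Delta_pu\in L^1(D)$. It is complete for the distance $\|u-v\|_{W^{1,p}}+\|\Delta_pu-\Delta_pv\|_1$, and $\tau$ maps its $N$-valued elements continuously into $L^1$. Let $I$ be $[0,T]$ or $[0,\infty)$.

\begin{definition}\label{def.sol}
We denote by $\X(I)$ the set of $N$-valued maps
\[
u\in C(I;\Y(\Omega))\cap C^1(I;L^1(\Omega)).
\]
The residual of $u\in\X(I)$ is $R(u):=\partial_tu-\tau(u)\in C(I;L^1(\Omega))$. We say that $u$ is a solution if $R(u)=0$.
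\end{definition}

A solution satisfies \eqref{flow} in the sense of distributions, and also almost everywhere in $\Omega$ at every time. All terms of the equation lie in $L^1$, which is the integrability that finite energy gives to the nonlinearity. In contrast with the works quoted above, we do \emph{not} require $\partial_tu\in L^2$.

\medskip

\noindent\textbf{Flexibility.} Our main result says that a residual can be removed, at a cost in energy proportional to its $L^1$ norm. For $U\subset\Omega\times I$ we put $U_t=\{x:(x,t)\in U\}$.

\begin{theorem}\label{th.main}
Let $1<p<n$. There is a constant $K=K(n,p,N)$ with the following property. Let $v\in\X(I)$ be smooth in an open set $U\subset\Omega\times\inter I$, and assume that $R(v)(t)=0$ a.e.\ in $\Omega\setminus U_t$ for every $t\in I$. Let $e\in C(I)$ satisfy
\begin{equation}\label{gap}
\begin{aligned}
e(t)&>E(v(t))+K\|R(v)(t)\|_1&&\text{if }U_t\neq\emptyset,\\
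e(t)&=E(v(t))&&\text{if }U_t=\emptyset.
\end{aligned}
\end{equation}
Then for every $\e>0$ there is a solution $u\in\X(I)$ such that, for all $t\in I$,

\noindent(a) $u(t)=v(t)$ a.e.\ in $\Omega\setminus U_t$, and $u(t)-v(t)\in W^{1,p}_0(\Omega)$;

\noindent(b) $E(u(t))=e(t)$;

\noindent(c) $\|u(t)-v(t)\|_1\leq\e$ and $\|\partial_tu(t)-\partial_tv(t)\|_1\leq K\big(e(t)-E(v(t))\big)+\e$.
\end{theorem}

By (a), $u$ has the same initial and boundary values as $v$. For example, a constant $v$ yields nonconstant solutions that are constant outside an arbitrarily small space-time ball. The proof is completed in Subsection \ref{sub.iter}.

\medskip

\noindent\textbf{Global existence and non-uniqueness.} The first consequence is the $h$-principle.

\begin{theorem}\label{th.h}
Let $1<p<n$, let $v$ be a smooth map from a neighborhood of $\overline\Omega\times[0,\infty)$ to $N$, and let $\e>0$. There are uncountably many solutions $u\in\X([0,\infty))$ with $u(0)=v(0)$ such that, for all $t\geq0$, we have $u(t)-v(t)\in W_0^{1,p}(\Omega)$ and
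\begin{gather*}
\|u(t)-v(t)\|_1\leq\e,\qquad E(u(t))\leq E(v(t))+K\|R(v)(t)\|_1+\e,\\
\|\partial_tu(t)-\partial_tv(t)\|_1\leq(K^2+1)\|R(v)(t)\|_1+\e.
\end{gather*}
In particular, for every smooth $u_0:\overline\Omega\to N$, the Dirichlet problem with initial and boundary values $u_0$ has global solutions with $\sup_tE(u(t))\leq E(u_0)+K\|\tau(u_0)\|_1+\e$.
\end{theorem}

The second consequence is that monotonicity of the energy does not select a solution, even while a classical solution exists.

\begin{theorem}\label{th.nonuniq}
Let $1<p<n$ and let $\Omega$ be smooth. Let $v\in C^1(\overline\Omega\times[0,T];N)$ be a distributional solution of \eqref{flow} whose boundary values do not depend on time. Assume that $v$ is smooth near a point $(x_0,t_0)\in\Omega\times(0,T)$ at which $\partial_tv\neq0$. Then, for every neighborhood of $(x_0,t_0)$, there are uncountably many solutions $u\in\X([0,T])$ that coincide with $v$ outside this neighborhood and have nonincreasing energy.
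\end{theorem}

This applies to every time-dependent smooth harmonic map flow with fixed boundary values in dimension $n\geq3$, including flows into the circle or into a hyperbolic manifold. It also applies, before blow-up, to every time-dependent solution given by \cite[Theorem 1.3]{IM}. Indeed, those solutions are $C^1$, and they are smooth for $0<|x|<1$, $t>0$, where the equation for the angle is a nondegenerate scalar parabolic equation.

Two features of these results cannot be improved.

\begin{proposition}\label{prop.rigid}
Let $u_j\in\X([0,T])$ be solutions with $E(u_j(t))+\|\partial_tu_j(t)\|_1$ bounded uniformly in $j$ and $t$. Assume that $u_j\to v$ in $C([0,T];L^1)$ and that $v$ is smooth. Then $v$ satisfies \eqref{flow} in each of the following cases:

\noindent(a) $p>n$;

\noindent(b) $p=2$, $N$ is a round sphere, and $\partial_tu_j$ is bounded in $L^q(\Omega\times(0,T))$ for some $q>1$.
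\end{proposition}

We do not treat the endpoints $p=1$ and $p=n$. We also stress that Theorem \ref{th.h} does not settle the existence of global solutions with $\partial_tu\in L^2$ for $1<p<2$ and general $N$. Our solutions should rather be compared with those of Buckmaster and Vicol \cite{BV} for the Navier--Stokes equations, which have finite energy but are not required to have finite dissipation, and with the global Euler flows of Wiedemann \cite{Wi}.

\medskip

The proof of Theorem \ref{th.main} is an iteration, each stage of which rests on three constructions.

\noindent(A) The residual can be moved, at an arbitrarily small cost, into regions where the map is constant in space. This is done in Section \ref{sec.conc}.

\noindent(B) Since $p<n$, a smooth homotopy can be replaced by a path with the same endpoints, continuous in $W^{1,p}$, whose length in $L^1$ is controlled by the diameter of $N$. The new path has finitely many singular points at each time. These shortcuts are built in Section \ref{sec.short}.

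\noindent(C) Where the map is constant in space, we insert many thin spikes that run far along a geodesic. Their tension supplies part of the missing force. Under the flow, the tip of a spike slides back a long distance $L$, and we then restore it by a shortcut whose length does not depend on $L$. For large $L$ the residual decreases by a fixed fraction. This is the content of Section \ref{sec.red}.

The general scheme is that of convex integration. Prescribing the energy at every time by means of shifted grids is an idea of De Lellis and Sz\'ekelyhidi \cite{DS}. Perturbations concentrated in space or in time are used in \cite{BV,MS,CL}, and small cubes are processed one after another in \cite{BCK}. The Cantor-type construction in (B) is related to the examples of Sobolev maps that violate Lusin's condition (N), see \cite{MM}, and the spikes in (C) have the critical spacing of Cioranescu and Murat \cite{CM}. Convex integration has been applied to other parabolic systems \cite{MRS,GKY}, where it exploits a lack of monotonicity of the principal part. In \eqref{flow} the principal part is monotone, and the flexibility comes from the compactness of the target. Wild solutions of the stationary problem were found by Rivi\`ere \cite{Ri}.

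Finally, we need to control the $p$-Laplacian of a smooth map near its critical points. Fix an integer $k_0\geq2$ with $k_0(p-1)>1$. The following statement is a variant of known estimates for roots of smooth functions \cite{GG}; a proof is given in the Appendix.

\begin{proposition}\label{prop.smooth}
Let $Q\subset\R^n$ be a closed cube.

\noindent(a) The map $g\mapsto a(g)$ is continuous from $C^{k_0}(Q;\R^{m\times n})$ to $W^{1,1}(Q)$, and it is bounded on bounded sets.

\noindent(b) Let $\varrho>0$ be at most the side of $Q$. If $w$ is smooth and $|\nabla^jw|\leq M\varrho^{1-j}$ in $Q$ for $1\leq j\leq k_0+1$, then $\|\Delta_pw\|_{L^1(Q)}\leq CM^{p-1}\varrho^{-1}|Q|$, where $C=C(n,m,p,k_0)$.
\end{proposition}

In particular, smooth $N$-valued maps are locally of class $\X$. Their residual is tangent to $N$ almost everywhere, because $\Delta_pu=0$ a.e.\ on $\{\nabla u=0\}$. We shall use without comment that an element of $\X(I)$ stays in $\X(I)$ after a modification on a compact set, provided that the modified map is locally of class $\X$.

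Throughout, $d_N$ is the intrinsic diameter of $N$. We fix a smooth map $\pi:\R^m\to\R^m$ and $\delta_N>0$ such that, on the closed $\delta_N$-neighborhood of $N$, $\pi$ is the nearest point projection and $|D\pi|\leq2$ in the operator norm. Except in Subsection \ref{sub.rigid}, we assume $1<p<n$.

\section{Concentration of the residual}\label{sec.conc}

In this section we carry out step (A). The map is advanced in one very small cube at a time, and it is flattened in that cube while it is being advanced.

\begin{proposition}\label{prop.conc}
Let $u\in\X(I)$ be smooth in an open set $V\subset\Omega\times\inter I$, let $\zeta\in C_c^\infty(V;[0,1])$ and let $\e>0$. There exist $w\in\X(I)$, smooth in $V$ and equal to $u$ outside a compact subset of $V$, and $\zeta'\in C_c^\infty(V;[0,1])$, such that $\nabla w=0$ near $\supp\zeta'$ and, at all times,
\begin{gather*}
\|w-u\|_{W^{1,p}}\leq\e,\qquad\|\partial_t(w-u)\|_1\leq2\|\zeta R(u)\|_1+\e,\\
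\|R(w)\|_1\leq\|R(u)\|_1+\e,\qquad\big|\|\zeta'R(w)\|_1-\|\zeta R(u)\|_1\big|\leq\e.
\end{gather*}
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. A periodic schedule.} Fix a nonnegative $\chi_*\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi_*(\cdot-j)=1$. Given a large integer $\nu$, number the points $z\in\{0,\dots,\nu-1\}^n$ by $i=z_1+\nu z_2+\dots+\nu^{n-1}z_n$. Let $\chi_i(y)$ and $b_i(s)$ be the periodizations, with period one in each variable, of $\prod_l\chi_*(\nu y_l-z_l)$ and $\chi_*(\nu^ns-i)$. Set
\[
g(y,s):=\nu^n\sum_i\chi_i(y)b_i(s),\qquad\psi(y,s):=\int_0^s\big(g(y,s')-1\big)\,ds'.
\]
The function $g$ has mean one in $y$ for each $s$, and mean one in $s$ for each $y$. Hence $\psi$ is periodic. Moreover,
\[
0\leq g\leq\nu^n,\qquad|\nabla g|\leq C\nu^{n+1},\qquad|\nabla^j\psi|\leq C_j\nu^j\quad(j\geq0).
\]
For $s\in[0,1]$ and $i\geq1$, the number $\nu^n\int_0^sb_i$ equals $1$ if $i\leq\nu^ns-1$ and $0$ if $i\geq\nu^ns+1$. Because of the way the points are numbered,
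\begin{equation}\label{slab}
\psi(y,s)\in\{1-s,-s\}\quad\text{if }s\in[0,1]\text{ and }\dist\big(y_n,\Z\cup(s+\Z)\big)\geq3/\nu.
\end{equation}
Define $\tilde\chi_i$, $\tilde b_i$ like $\chi_i$, $b_i$, with $\chi_*$ replaced by a function in $C_c^\infty((-2,2);[0,1])$ that equals $1$ on $[-1,1]$. Put $\beta:=1-\prod_i(1-\tilde\chi_i\tilde b_i)$. For each $s$, at most four factors differ from $1$. Thus $\beta=1$ near $\supp g$, the support of $\beta(\cdot,s)$ is covered by $C$ cubes of side $1/\nu$ per period, and
\[
|\nabla^j\beta|\leq C_j\nu^j,\qquad|\partial_s\beta|\leq C\nu^n.
\]

\medskip

\noindent\textbf{Step 2. Advancing the map.} Let $\delta=\e/4$. By mollifying $\zeta R(u)$ and applying $D\pi(u)$, we find $F\in C_c^\infty(V;\R^m)$, tangent to $N$ along $u$, with $\|F-\zeta R(u)\|_1\leq\delta$ at all times. Put
\[
h=\nu^{-4/3},\qquad\varrho=\nu^{-5/3},\qquad\text{so that}\quad\nu^{-n}\ll\varrho\ll h\ll\nu^{-1}.
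\]
From now on $g$, $\psi$ and $\beta$ are evaluated at $(\mu x,t/h)$. Since $|F|$ is Lipschitz and $g\geq0$ has mean one in $y$, we can fix $\mu$ so large that
\begin{equation}\label{mean}
\big|\|gF\|_1-\|F\|_1\big|\leq\delta\quad\text{for all }t\text{ and }\nu.
\end{equation}
In the rest of the proof, $o(1)$ refers to $\nu\to\infty$ and is uniform in $t$. For functions, it is measured in $L^1$.

Let $w_1:=\pi(u+h\psi F)$. As $D\pi(u)F=F$, we have
\begin{equation}\label{w1t}
\partial_tw_1=\partial_tu+(g-1)F+o(1).
\end{equation}
On compact subsets of $V$ we also have $|\nabla\partial_tw_1|\leq C\nu^{n+1}$ and $|\nabla^j(w_1-u)|\leq C_jh\nu^j$. In particular, $\nabla w_1-\nabla u\to0$ uniformly.

We claim that $\Delta_pw_1=\Delta_pu+o(1)$. Outside the slabs excluded in \eqref{slab}, $w_1(t)$ agrees locally with one of two maps $\pi(u(t)+cF(t))$, where $c$ is a constant with $|c|\leq h$. There the claim follows from Proposition \ref{prop.smooth}(a). The part of $\supp F(t)$ inside the slabs is covered by $C\nu^{n-1}$ cubes $x_*+\nu^{-1}[0,1]^n$. For each of them, the maps $y\mapsto\nabla w_1(x_*+y/\nu,t)$ and $y\mapsto\nabla u(x_*+y/\nu,t)$ are within $C(h\nu+1/\nu)$, in $C^{k_0}([0,1]^n)$, of the constant $\nabla u(x_*,t)$. These constants lie in a compact set. By Proposition \ref{prop.smooth}(a) and scaling, the integral of $|\Delta_pw_1|+|\Delta_pu|$ over each such cube is $o(\nu^{1-n})$, uniformly in the cube. Summing over the cubes proves the claim.

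\medskip

\noindent\textbf{Step 3. Flattening.} Let $\eta>0$ be small, and let $P:\R^n\to\R^n$ be smooth and $\Z^n$-periodic with $P(y)=-y$ for $|y|_\infty\leq\frac12-\eta$. Take $\zeta_1\in C_c^\infty(V;[0,1])$ equal to $1$ near $\supp F$, and set
\[
\Psi(x,t):=x+\varrho\,\beta\,\zeta_1\,P(x/\varrho),\qquad w(x,t):=w_1(\Psi(x,t),t).
\]
At time $t$, the maps $w$ and $w_1$ agree outside $G_t:=\supp(\beta\zeta_1)(\cdot,t)$. This set is covered by a number of cubes of side $1/\nu$ that is bounded independently of $\nu$, $\eta$ and $t$. On these cubes $|\nabla^jw|+|\nabla^jw_1|\leq C_j\varrho^{1-j}$ for $j\geq1$, so Proposition \ref{prop.smooth}(b) gives
\[
\|\Delta_pw-\Delta_pw_1\|_1\leq C\nu^{-n}\varrho^{-1}=o(1).
\]
Since $|\Psi-x|\leq C\varrho$ and $|\partial_t\Psi|\leq C\varrho\nu^n/h$, we also get
\[
\|\partial_tw-\partial_tw_1\|_1\leq C\nu^{-n}\big(\varrho\nu^{n+1}+\varrho\nu^n/h\big)=o(1).
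\]
The gradients stay bounded on $G_t$, so $w-u\to0$ in $W^{1,p}$, uniformly in $t$. Together with Step 2, this shows that $\tau(w)=\tau(u)+o(1)$ and
\begin{equation}\label{Rw}
\partial_t(w-u)=(g-1)F+o(1),\qquad R(w)=\big(R(u)-F\big)+gF+o(1).
\end{equation}

\medskip

\noindent\textbf{Step 4. Conclusion.} Let $\zeta_2$ be a smooth cut-off function that equals $1$ on $\supp(gF)$ and is supported in the interior of $\{\beta\zeta_1=1\}$. Let $\zeta_3$ be a $\Z^n$-periodic cut-off function that equals $1$ for $|y|_\infty\leq\frac12-2\eta$ and is supported in $\Z^n+\{|y|_\infty<\frac12-\eta\}$. Put $\zeta'(x,t)=\zeta_2(x,t)\zeta_3(x/\varrho)$. Near $\supp\zeta'$ the map $\Psi$ takes values in $\varrho\Z^n$, and therefore $\nabla w=0$ there.

The set $\{\zeta_3(x/\varrho)\neq1\}$ fills at most a fraction $C\eta$ of any cube of side $1/\nu$. Hence $\|(1-\zeta')gF\|_1\leq C\eta$ with $C$ independent of $\eta$ and $\nu$, and we fix $\eta$ so that $C\eta\leq\delta$. Furthermore, $\zeta'(R(u)-F)=o(1)$, because $|G_t|\to0$ and $R(u)(t)$ is equi-integrable for $t$ in compact sets. By \eqref{Rw},
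\[
\|\zeta'R(w)-gF\|_1\leq\delta+o(1).
\]
Finally, $\|R(u)-F\|_1\leq\|R(u)\|_1-\|\zeta R(u)\|_1+\delta$. The stated estimates now follow from \eqref{mean} and \eqref{Rw} when $\nu$ is large.
\end{proof}

\section{Shortcuts}\label{sec.short}

We turn to step (B). The next lemma produces a function $S$ that passes from $0$ to $1$ on most of a cube, continuously in $W^{1,p}$, in such a way that its composition with any closed loop hardly moves in $L^1$. Spaces of smooth maps carry the topology of locally uniform convergence of all derivatives.

\begin{lemma}\label{lem.flip}
Let $Q_0$ be a closed cube contained in a bounded open set $D$, and let $\delta>0$. There are a compact set $\Sigma\subset Q_0\times(0,1)$, with at most one point in each time slice, and a function $S:\R^n\times[0,1]\to[0,1]$, smooth outside $\Sigma$ and zero for $x\notin Q_0$, with the following properties.

\noindent(a) $S=0$ for $s$ near $0$, and $S=\psi$ for $s$ near $1$, where $\psi\in C_c^\infty(\inter Q_0)$ and $|Q_0\setminus\{\psi=1\}|\leq\delta$.

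\noindent(b) The map $(\Lambda,s)\mapsto W(s):=\Lambda(\cdot,S(\cdot,s))$ is continuous from $C^\infty(\R^n\times[0,1];\R^m)\times[0,1]$ to $\Y(D)$.

\noindent(c) If $\Lambda(\cdot,0)=\Lambda(\cdot,1)$, then $W\in C^1([0,1];L^1(D))$ and
\[
\|\partial_sW(s)\|_1\leq\delta\max_{(x,\sigma)\in Q_0\times[0,1]}|\partial_\sigma\Lambda(x,\sigma)|.
\]
\end{lemma}

\begin{proof}
By scaling we may take $Q_0=[0,1]^n$. Since $p<n$, there are numbers $0<\alpha<q<1$ with
\begin{equation}\label{alpha}
2^{p-n}\alpha^{-p}<1.
\end{equation}
Let $\eta_k=\eta_0\alpha^k$, where $\eta_0\in(0,1)$ is small.

\medskip

\noindent\textbf{Step 1. Construction.} Let $\mathcal D_k$ be the family of closed dyadic subcubes of $Q_0$ of side $2^{-k}$. For $Q\in\mathcal D_k$ choose $\psi_Q\in C_c^\infty(\inter Q;[0,1])$ with
\[
|Q\setminus\{\psi_Q=1\}|\leq\eta_k|Q|,\qquad|\nabla^j\psi_Q|\leq C_j(2^k/\eta_k)^j.
\]
Set $f_Q:=\psi_Q-\sum_{Q'}\psi_{Q'}$, where $Q'$ runs over the $2^n$ children of $Q$. Then $\|f_Q\|_1\leq2\eta_k|Q|$.

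We attach a closed time interval $J_Q$ to each dyadic cube, starting with $J_{Q_0}=[\frac14,\frac34]$. In the interior of $J_Q$ we place $2^n+1$ pairwise disjoint closed intervals: the intervals $J_{Q'}$ of the children, each of length $2^{-n}q|J_Q|$, and, to the right of all of them, an interval $M_Q$ of length $(1-q)|J_Q|/2$. Thus $|J_Q|=q^k|Q|/2$ for $Q\in\mathcal D_k$, and all the intervals $M_Q$ are pairwise disjoint. Let $\beta_Q$ be smooth, equal to $0$ to the left of $M_Q$ and to $1$ to its right, with $0\leq\beta_Q'\leq C/|J_Q|$. Define
\[
S_l(x,s):=\sum_{Q\in\mathcal D_l}\mathbf 1_{\{s>\max J_Q\}}\,\psi_Q(x)+\sum_{k<l}\sum_{Q\in\mathcal D_k}\beta_Q(s)f_Q(x).
\]
In words, the bumps of generation $l$ appear instantaneously, one after another. As soon as all the children of a cube $Q$ carry their bumps, these are merged into $\psi_Q$.

The function $S_l$ is smooth outside the compact set $\Sigma_l:=\bigcup_{Q\in\mathcal D_l}Q\times J_Q$, and $S_{l+1}=S_l$ outside $\Sigma_l$. On $Q\times J_Q$, with $Q\in\mathcal D_l$, we have
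\begin{equation}\label{local}
S_l=0,\qquad S_{l+1}=\sum_{Q'}\mathbf 1_{\{s>\max J_{Q'}\}}\,\psi_{Q'}+\beta_Qf_Q.
\end{equation}
The last expression is either a sum of some of the $\psi_{Q'}$ or a convex combination of $\sum_{Q'}\psi_{Q'}$ and $\psi_Q$. By induction, $0\leq S_l\leq1$. The sets $\Sigma_l$ decrease to a compact set $\Sigma$. It has at most one point in each time slice, since the intervals $J_Q$, $Q\in\mathcal D_l$, are disjoint. We put $S=\lim S_l$ outside $\Sigma$, where the sequence is locally eventually constant, and $S=0$ on $\Sigma$. Then (a) holds with $\psi=\psi_{Q_0}$ if $\eta_0\leq\delta$.

\medskip

\noindent\textbf{Step 2. Proof of (b).} Let $W_l(s)=\Lambda(\cdot,S_l(\cdot,s))$. For fixed $s$, the smooth maps $W_l(s)$ and $W_{l+1}(s)$ differ on at most one cube $Q\in\mathcal D_l$. By \eqref{local}, their derivatives of order $j\leq k_0+1$ are bounded on $Q$ by $C\varrho^{-j}$, where $\varrho=2^{-l}\eta_l$ and $C$ depends on a bound for $\Lambda$ in $C^{k_0+1}$. Proposition \ref{prop.smooth}(b) yields
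\begin{equation}\label{geom}
\begin{split}
\|W_{l+1}(s)-W_l(s)\|_{W^{1,p}}^p&+\|\Delta_pW_{l+1}(s)-\Delta_pW_l(s)\|_1\\
&\leq C\varrho^{-p}2^{-ln}=C\eta_0^{-p}(2^{p-n}\alpha^{-p})^l.
\end{split}
\end{equation}
By \eqref{alpha}, $W_l(s)\to W(s)$ in $\Y(D)$, uniformly in $s$ and locally uniformly in $\Lambda$.

By Proposition \ref{prop.smooth}(a), $W_l(s)$ depends continuously on $(\Lambda,s)$, apart from jumps at the times $s=\max J_Q$, $Q\in\mathcal D_l$. At such a time $W_l$ changes only on $Q$, from $\Lambda(\cdot,0)$ to $\Lambda(\cdot,\psi_Q)$. This jump also obeys the bound \eqref{geom}, which tends to zero. The limit is therefore continuous.

\medskip

\noindent\textbf{Step 3. Proof of (c).} Let $M=\max|\partial_\sigma\Lambda|$. Since $\Lambda(\cdot,0)=\Lambda(\cdot,1)$, the jump just described vanishes on $\{\psi_Q=1\}$. Hence the $L^1$ norms of all the jumps of $W_l$ add up to at most $M\eta_l$. Between the jumps,
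\[
\partial_sW_l=\sum_{k<l}\sum_{Q\in\mathcal D_k}V_Q,\qquad V_Q:=\beta_Q'\,f_Q\,\partial_\sigma\Lambda(\cdot,S),
\]
because $S_l(\cdot,s)=S(\cdot,s)$ when $s\in M_Q$, $Q\in\mathcal D_k$ and $k<l$. Each $V_Q$ belongs to $C([0,1];L^1)$, vanishes for $s\notin M_Q$, and satisfies
\[
\|V_Q(s)\|_1\leq CM\eta_k|Q|/|J_Q|\leq CM\eta_0(\alpha/q)^k.
\]
The intervals $M_Q$ are disjoint and $\alpha<q$. Thus $\sum_QV_Q$ converges in $C([0,1];L^1)$ to some $V$ with $\|V(s)\|_1\leq CM\eta_0$. Letting $l\to\infty$, we obtain $W(s)=W(0)+\int_0^sV$. This gives (c) if $\eta_0$ is small.
\end{proof}

We record the properties of these maps that will be needed later. Here $B_r$ is the ball of radius $r$ about the origin.

\begin{definition}\label{def.tame}
A bounded map $W:\R^n\times[0,1]\to\R^m$ is called tame if it is smooth outside a compact subset of $B_1\times(0,1)$ with finite time slices, if $W\in C^1([0,1];L^1(B_2))$, and if $(G,s)\mapsto G(\cdot,W(\cdot,s))$ is continuous from $C^\infty(\R^n\times\R^m;\R^m)\times[0,1]$ to $\Y(B_2)$.
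\end{definition}

\begin{proposition}\label{prop.short}
Let $h:\R^n\times\R\to N$ be smooth, with $h(x,s)=h(x,0)$ for $|x|\geq1$. There is a tame map $W$ with $\dist(W,N)\leq\delta_N/2$, equal to $h(x,0)$ if $|x|\geq1$ or $s$ is near $0$, equal to $h(x,1)$ if $s$ is near $1$, and such that
\begin{equation}\label{length}
\int_0^1\|\partial_sW(s)\|_1\,ds\leq(d_N+2)|B_1|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta>0$ be small. Constants $C$ depend only on $h$ and $N$. Choose finitely many pairwise disjoint closed cubes $Q_i\subset B_1$, with centers $x_i$ and diameters at most $\delta$, that cover $B_1$ up to a set of measure $\delta$. Extend the curve $h(x_i,\cdot)|_{[0,1]}$ to a smooth curve $c_i:[0,2]\to N$ such that $c_i(2)=c_i(0)$ and $c_i|_{[1,2]}$ has length at most $d_N+1$. Fix a smooth $\kappa:[0,2]\to\R$ with $\kappa(\sigma)=\sigma$ on $[0,1]$ and $\kappa(2)=0$, and put
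\[
\Lambda_i(x,\sigma):=c_i(\sigma)+h(x,\kappa(\sigma))-h(x_i,\kappa(\sigma)).
\]
Then $\Lambda_i=h$ for $\sigma\in[0,1]$, $\Lambda_i(\cdot,2)=\Lambda_i(\cdot,0)$, and
\begin{equation}\label{close}
|\Lambda_i-c_i|+|\partial_\sigma\Lambda_i-c_i'|\leq C\delta\quad\text{on }Q_i\times[0,2].
\end{equation}
We set $W=\Lambda_i(x,\sigma(x,s))$ for $x\in Q_i$ and $W=h(x,\sigma(x,s))$ for $x\notin\bigcup Q_i$, where $\sigma$ is defined as follows.

For $s\leq\frac12$, let $\sigma(x,s)=2\sum_iS_i(x,2s)$, where $S_i$ is given by Lemma \ref{lem.flip} for the cube $Q_i$. At $s=\frac12$ we have $\sigma=2\psi$, with $\psi$ smooth and compactly supported in the interiors of the cubes. By taking the parameters in Lemma \ref{lem.flip} small, we ensure that $|B_1\setminus\{\psi=1\}|\leq2\delta$ and that $[0,\frac12]$ contributes at most $\delta$ to the integral in \eqref{length}.

For $s\geq\frac12$, let $\sigma=2(1-b(s))\psi+b(s)$, where $b$ is smooth and nondecreasing, $b=0$ near $\frac12$ and $b=1$ near $1$. Near $\partial Q_i$ we have $\sigma\in[0,1]$, so $W$ is smooth for these $s$. If $\psi(x)=1$, then $\sigma$ runs from $2$ to $1$, and by \eqref{close} the point $W(x,s)$ travels a distance at most $d_N+1+C\delta$. At the other points of $B_1$ it travels at most $C$, and outside $B_1$ it does not move.

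The map $W$ is tame by Lemma \ref{lem.flip} and Proposition \ref{prop.smooth}(a). The other assertions hold once $\delta$ is small.
\end{proof}

\section{Reduction of the residual}\label{sec.red}

\subsection{Maps that are constant in space}

We now perform step (C) on a single cylinder. Note that the residual of a map $z=z(t)$ is $z'(t)$.

\begin{lemma}\label{lem.block}
There are positive constants $\theta<1$, $C_0$ and $\delta_0$, depending only on $n$, $p$ and $N$, with the following property. Let $Q$ be a closed cube, and let $J$ and $J'\subset\inter J$ be compact intervals. Let $z:J\to N$ be smooth with $|z'|\geq c>0$, and assume that the oscillation of $(z,z'/|z'|)$ on $J$ is at most $\delta_0$. Then for every $\e>0$ there is a map $w:Q\times J\to N$ of class $\X$, equal to $z$ near $\partial(Q\times J)$ and smooth outside a compact set with finite time slices, such that
\begin{equation}\label{block1}
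\|w-z\|_1\leq\e,\qquad\|\nabla w\|_p^p+\|\partial_tw-z'\|_1+\|\tau(w)\|_1\leq C_0c|Q|\qquad\text{on }J,
\end{equation}
and
\begin{equation}\label{block2}
\|R(w)\|_1\leq(|z'|-\theta c)|Q|,\qquad\tfrac1p\|\nabla w\|_p^p\geq\theta c|Q|\qquad\text{on }J'.
\end{equation}
All norms here are taken over $Q$.
\end{lemma}

\begin{proof}
For a unit vector $\omega\in T_yN$ let $\gamma_{y,\omega}(r)=\exp_y(r\omega)$. If $\varphi$ is a smooth scalar function and $\gamma=\gamma_{y,\omega}$, then
\begin{equation}\label{geod}
|\nabla\gamma(\varphi)|=|\nabla\varphi|,\qquad\tau(\gamma(\varphi))=\gamma'(\varphi)\,\Delta_p\varphi.
\end{equation}

\medskip

\noindent\textbf{Step 1. The profile of a spike.} Let $f(r)=e^{-1/r}$ for $r>0$ and $f(r)=0$ otherwise, and let
\[
\Theta(r):=\frac{f(r-\frac12)}{f(r-\frac12)+f(1-r)}.
\]
This function increases from $0$ to $1$ on $[\frac12,1]$, and all positive powers of $\Theta$ and $1-\Theta$ are smooth. Put $\chi(X):=c_0|X|^{1-n}\Theta'(|X|)$, with $c_0$ such that $\max\chi=1$, and let $\kappa:=\int\chi$. For $0\leq\lambda\leq\frac16$ define
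\[
\Phi_\lambda(X):=\int_{|X|}^\infty\Big[c_0r^{1-n}\Theta(r)\big(1-\Theta(\lambda r)\big)\Big]^{1/(p-1)}dr.
\]
Since $p<n$, the function $\Phi_0$ is bounded, tends to zero at infinity, and has $\nabla\Phi_0\in L^p(\R^n)$. Each $\Phi_\lambda$ is smooth, with $0\leq\Phi_\lambda\leq\Phi_0$ and $|\nabla\Phi_\lambda|\leq|\nabla\Phi_0|$, and it vanishes for $\lambda|X|\geq1$. From $\Theta(r)(1-\Theta(\lambda r))=\Theta(r)-\Theta(\lambda r)$ we get
\begin{equation}\label{profile}
\Delta_p\Phi_\lambda(X)=-\chi(X)+\lambda^n\chi(\lambda X).
\end{equation}
On $B_3$ we have $\Phi_\lambda=\Phi_0-\epsilon_\lambda$ for a constant $\epsilon_\lambda\geq0$, and
\begin{equation}\label{small}
\epsilon_\lambda\to0,\qquad\lambda^n\int\Phi_\lambda\to0\qquad\text{as }\lambda\to0^+.
\end{equation}

\medskip

\noindent\textbf{Step 2. Choice of constants.} Everything chosen in this step depends only on $n$, $p$ and $N$. Set $L:=16(d_N+3)|B_1|/\kappa$. By Proposition \ref{prop.smooth}(a), we can fix $H\geq1$ so large that the functions
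\[
e_s:=\Delta_p\big(\Phi_0+sLH^{-1}\chi\big)-\Delta_p\Phi_0,
\]
which vanish outside $B_1$, satisfy $\|e_s\|_1\leq\kappa/8$ for $0\leq s\leq1$. Next fix $\delta_0>0$ such that
\begin{equation}\label{near}
|\gamma_{\tilde y,\tilde\omega}(\tilde r)-\gamma_{y,\omega}(r)|\leq\delta_N/2,\qquad|\gamma_{\tilde y,\tilde\omega}'(\tilde r)-\gamma_{y,\omega}'(r)|\leq1/L
\end{equation}
whenever $|(\tilde y,\tilde\omega)-(y,\omega)|\leq2\delta_0$, $|\tilde r-r|\leq\delta_0$ and $0\leq r\leq H\Phi_0(0)+L$.

Choose a finite $\delta_0$-net in the unit tangent bundle of $N$. For each point $(y,\omega)$ of the net, let $W$ be the shortcut that Proposition \ref{prop.short} assigns to
\[
h(X,s):=\gamma_{y,\omega}\big(H\Phi_0(X)+sL\chi(X)\big).
\]
Consider the $N$-valued maps
\begin{equation}\label{core}
Z=\pi\Big(W(\cdot,\tilde s)+\gamma_{\tilde y,\tilde\omega}\big(H\Phi_0-\epsilon+sL\chi\big)-h(\cdot,s)\Big),
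\end{equation}
where $s,\tilde s\in[0,1]$, $\epsilon\in[0,\delta_0]$ and $|(\tilde y,\tilde\omega)-(y,\omega)|\leq2\delta_0$. The parameters range over a compact set and each $W$ is tame. Hence there is $C_*$ such that all these maps satisfy
\begin{equation}\label{Cstar}
\int_{B_2}\big(|\nabla Z|^p+|\tau(Z)|\big)\leq C_*.
\end{equation}
Finally, fix $0<\eta\leq1/32$ with $C_*\eta\leq\kappa/8$. Fix also a smooth $1$-periodic function $s:\R\to[0,1]$ that equals $0$ near $0$, equals $1$ near $\eta$, is nondecreasing on $[0,\eta]$, and satisfies $\int_\eta^1|s'+1|\leq1/8$.

\medskip

\noindent\textbf{Step 3. Definition of $w$.} Write $\omega(t)=z'(t)/|z'(t)|$ and $\Gamma(r,t)=\gamma_{z(t),\omega(t)}(r)$. Some point of the net lies within $2\delta_0$ of $(z(t),\omega(t))$ for all $t\in J$; let $h$ and $W$ correspond to that point. Divide $Q$ into $\nu^n$ equal cells of side $3\ell$, with centers $x_j$, $j\in\{1,\dots,\nu\}^n$. Define $d$, $\lambda$ and $T_\nu$ by
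\begin{equation}\label{scales}
H^{p-1}d^{n-p}=c\ell^n,\qquad\lambda=d/\ell,\qquad T_\nu=LH^{1-p}d^p.
\end{equation}
All three tend to zero as $\nu\to\infty$. We assume that $\lambda\leq\frac16$ and $H\epsilon_\lambda\leq\delta_0$.

Let $\beta\in C_c^\infty(\inter J;[0,1])$ be equal to $1$ near $J'$. In the cell with center $x_j$ we use the variables
\[
X=\frac{x-x_j}{d},\qquad\vartheta=\frac{t}{T_\nu}+\frac{j_1}{\nu}\pmod1,
\]
and we set
\[
\varphi(x,t):=\beta(t)\big(H\Phi_\lambda(X)+s(\vartheta)L\chi(X)\big),\qquad w:=\Gamma(\varphi,t),
\]
with one exception. Call a time interval on which $\vartheta$ runs from $0$ to $\eta$ a \emph{reset} of the cell. During each reset contained in $\{\beta=1\}$, and for $|X|\leq2$, we put instead
\begin{equation}\label{reset}
w:=\pi\Big(W(X,\vartheta/\eta)+\Gamma(\varphi,t)-h(X,s(\vartheta))\Big).
\end{equation}
The two formulas agree for $1\leq|X|\leq2$, and also near both ends of the reset. At each time, \eqref{reset} is a rescaled map of the form \eqref{core}. Since $W$ is tame, $w$ has the regularity stated in the lemma; for the time derivative one applies the chain rule along almost every line $\{x\}\times J$.

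\medskip

\noindent\textbf{Step 4. Proof of \eqref{block1}.} Below, $o(\cdot)$ refers to $\nu\to\infty$ and is uniform in the time and the cell. By \eqref{small}, the integral of $\varphi$ over a cell is $o(\ell^n)$, and so is $d^n$. This gives the first bound in \eqref{block1} for large $\nu$. Next, $\varphi$ is uniformly bounded, and
\begin{equation}\label{Gamma}
|\partial_t\Gamma(\varphi,t)-z'(t)|+|\partial_r\Gamma(\varphi,t)-\omega(t)|\leq C(z)\,\varphi,
\end{equation}
where $\partial_t\Gamma$ is the derivative in the second argument. Using \eqref{geod}, \eqref{profile}, \eqref{Cstar} and scaling, we see that the integral of $|\nabla w|^p+|\tau(w)|+|\partial_tw-z'|$ over a cell is at most
\[
C\big(d^{n-p}+d^n/T_\nu\big)+o(\ell^n),\qquad C=C(n,p,N).
\]
By \eqref{scales}, $d^{n-p}\leq c\ell^n$ and $d^n/T_\nu=c\ell^n/L$. Summing over the cells proves \eqref{block1}.

\medskip

\noindent\textbf{Step 5. Proof of \eqref{block2}.} Let $t\in J'$. For large $\nu$, every reset containing $t$ lies in $\{\beta=1\}$. On the annulus $2\leq|X|\leq3$ we have $|\nabla w|=Hd^{-1}|\nabla\Phi_0(X)|$. Thus the energy in each cell is at least a fixed multiple of $H^pd^{n-p}\geq c\ell^n$, which gives the second inequality in \eqref{block2}.

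Wherever $w=\Gamma(\varphi,t)$, the identities \eqref{geod}, \eqref{profile} and \eqref{scales} give
\begin{equation}\label{resid}
\begin{split}
R(w)&=\Big[\partial_t\Gamma(\varphi,t)-c\,\chi(\lambda X)\,\partial_r\Gamma(\varphi,t)\Big]\\
&\quad+H^{p-1}d^{-p}\Big[(s'(\vartheta)+1)\chi(X)-e_{s(\vartheta)}(X)\Big]\partial_r\Gamma(\varphi,t).
\end{split}
\end{equation}
By \eqref{Gamma}, the first term equals $(|z'|-c\chi(\lambda X))\,\omega+O(\varphi)$. Since $|z'|\geq c$ and $\chi\leq1$, its $L^1$ norm over the cell is
\[
|z'|(3\ell)^n-c\kappa\ell^n+o(\ell^n).
\]
The second term vanishes for $|X|\geq1$. If $\eta<\vartheta<1$, its $L^1$ norm is at most $c\ell^nb(\vartheta)$, where
\[
b(\vartheta):=\kappa|s'(\vartheta)+1|+\kappa/8\qquad(\eta<\vartheta<1).
\]
If $0\leq\vartheta\leq\eta$, we use $|R(w)|\leq|\partial_tw|+|\tau(w)|$ on $\{|X|\leq2\}$. By \eqref{near}, the time derivative of $\Gamma(\varphi,t)-h(X,s(\vartheta))$ is bounded there by $T_\nu^{-1}|s'(\vartheta)|\chi(X)+C(z)$. Using $|D\pi|\leq2$ and \eqref{Cstar}, we find that the integral of $|R(w)|$ over $\{|X|\leq2\}$ is at most $c\ell^nb(\vartheta)+o(\ell^n)$, where now
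\[
b(\vartheta):=\frac2L\Big(\frac1\eta\|\partial_sW(\vartheta/\eta)\|_1+|B_1||s'(\vartheta)|\Big)+C_*\qquad(0\leq\vartheta\leq\eta).
\]
The periodic function $b$ is piecewise continuous. By \eqref{length} and Step 2,
\[
\int_0^1b\leq\frac\kappa8+\frac\kappa8+\frac{2(d_N+3)|B_1|}{L}+C_*\eta\leq\frac\kappa2.
\]
The phases $j_1/\nu$ are equally spaced, so the average of $b(\vartheta)$ over the cells tends to $\int_0^1b$, uniformly in $t$. As $\nu^n\ell^n=3^{-n}|Q|$, we conclude that
\[
\|R(w)\|_1\leq|z'||Q|-3^{-n}\frac\kappa2\,c|Q|+o(1).
\]
This proves \eqref{block2} for large $\nu$, with a suitable $\theta\leq3^{-n}\kappa/4$.
\end{proof}

\subsection{General maps}

Combining Proposition \ref{prop.conc} with Lemma \ref{lem.block}, we obtain the basic step of the iteration.

\begin{proposition}\label{prop.step}
There is $C_1=C_1(n,p,N)\geq1$ with the following property. Let $u$, $V$, $\zeta$ and $\e$ be as in Proposition \ref{prop.conc}, and put $\rho(t):=\|\zeta R(u)(t)\|_1$. There is $u'\in\X(I)$, equal to $u$ outside a compact subset of $V$ and smooth in $V$ outside a compact set with finite time slices, such that at all times
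\begin{gather}
\|R(u')\|_1\leq\|R(u)\|_1-\theta\rho+\e,\label{step1}\\
\theta\rho-\e\leq E(u')-E(u)\leq C_1\rho+\e,\label{step2}\\
\|u'-u\|_1\leq\e,\qquad\|\nabla(u'-u)\|_p^p+\|\partial_t(u'-u)\|_1\leq C_1\rho+\e.\label{step3}
\end{gather}
\end{proposition}

\begin{proof}
After shrinking $V$, we may assume that it is bounded. By Proposition \ref{prop.conc}, applied with a sufficiently small tolerance, it is enough to treat the case in which $\nabla u=0$ near $\supp\zeta$. Then $f:=\zeta|R(u)|=\zeta|\partial_tu|$ is continuous and compactly supported, and $\rho(t)=\int f(x,t)\,dx$.

Let $M$ be a large integer and $0<\delta\leq1/M$. For $j\in\Z^n$ and $k\in\Z$, consider the cylinder $Z=Q\times J$ and the interval $J'$ given by
\begin{gather*}
Q=\delta\big(j+[0,1]^n\big),\qquad J=\delta\big(k+\tfrac{j_1}M+[0,1]\big),\\
J'=\delta\big(k+\tfrac{j_1}M+[\tfrac1M,1-\tfrac1M]\big).
\end{gather*}
Put $c_Z=\min_Zf$. Given $c_*>0$, we keep only the cylinders with $c_Z\geq c_*$. On each of them $u$ is a function $z(t)$ with $|z'|\geq c_Z$. The map $(u,\partial_tu/|\partial_tu|)$ is uniformly continuous on $\{f\geq c_*\}$, so Lemma \ref{lem.block} applies with $c=c_Z$ if $\delta$ is small. We define $u'$ by that lemma on these cylinders, and $u'=u$ elsewhere.

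Fix $t$. Among any $M$ consecutive values of $j_1$, there are at most two for which $t$ lies in none of the intervals $J'$. The corresponding cubes that meet $\Omega$ have total volume at most $C(\Omega)/M$. Given $\e'>0$, we can therefore choose $c_*$ and $M$, and then $\delta$, so that the sums over the cylinders we have kept satisfy
\[
\rho(t)-\e'\leq\sum_{Z:\,t\in J'}c_Z|Q|\leq\sum_{Z:\,t\in\inter J}c_Z|Q|\leq\rho(t)\qquad\text{for all }t.
\]
We use \eqref{block2} where $t\in J'$ and \eqref{block1} in the remaining cylinders, and get
\[
\|R(u')\|_1\leq\|R(u)\|_1-\theta(\rho-\e')+C_0\e'.
\]
Since $\nabla u=0$ on the cylinders, $E(u')-E(u)=\frac1p\|\nabla(u'-u)\|_p^p$, and this lies between $\theta(\rho-\e')$ and $C_0\rho$. Similarly, $\|\partial_t(u'-u)\|_1\leq C_0\rho$. It remains to take $\e'$ and the tolerances in Lemma \ref{lem.block} small.
\end{proof}

\section{Flexibility and its consequences}

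\subsection{The iteration. Proof of Theorem \ref{th.main}}\label{sub.iter}

Let $K_0:=C_1/\theta$ and fix $e\in C(I)$. We call a pair $(v,U)$ \emph{admissible} if it satisfies the hypotheses of Theorem \ref{th.main} with $K_0$ in place of $K$.

\begin{lemma}\label{lem.iter}
There are $q\in(0,1)$ and $C_2$, depending only on $n$, $p$ and $N$, such that the following holds. Let $(v,U)$ be admissible and let $T_0,\e>0$. There is an admissible pair $(v',U')$, with $U'\subset U$ and $v'=v$ outside a compact subset of $U$, such that the gaps $g=e-E(v)$ and $g'=e-E(v')$ satisfy
\begin{gather}
g'\leq qg+\e\quad\text{on }I\cap[0,T_0],\label{it1}\\
\|v'-v\|_1\leq\e,\quad\|\nabla(v'-v)\|_p^p+\|\partial_t(v'-v)\|_1\leq C_2(g-g')+\e\quad\text{on }I.\label{it2}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to obtain the estimates with $C\e$ in place of $\e$, where $C=C(n,p,N)$. We first enlarge the residual until it is comparable to the gap, and then convert part of it into energy.

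\medskip

\noindent\textbf{Step 1.} Let $r=\|R(v)\|_1$ and $b=g/K_0-r$. The function $b$ is continuous, positive on the open set $I_U=\{t:U_t\neq\emptyset\}$, and zero elsewhere. Thus $J=\{t\in I\cap[0,T_0]:b(t)\geq\e\}$ is a compact subset of $I_U$.

Cover $J$ by the time intervals of finitely many open cylinders, relatively compact in $U$, on each of which there is a nowhere vanishing smooth tangent field along $v$. By shrinking their bases we make the cylinders pairwise disjoint. Cutting these fields off, adding them, and multiplying by a suitable smooth function of $t$, we obtain a field $F\in C_c^\infty(U;\R^m)$, tangent along $v$, with
\[
\|F\|_1\leq\tfrac34b\quad\text{on }I,\qquad\|F\|_1\geq\tfrac12b\quad\text{on }J.
\]
Put $v_1:=\pi\big(v+\lambda^{-1}\sin(\lambda t+\mu x_1)F\big)$. For fixed $\mu$ and $\lambda\to\infty$, the difference $v_1-v$ tends to zero uniformly with all its space derivatives. By Proposition \ref{prop.smooth}(a),
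\[
\partial_t(v_1-v)=\cos(\lambda t+\mu x_1)F+o(1),\qquad R(v_1)=R(v)+\cos(\lambda t+\mu x_1)F+o(1)
\]
in $L^1$, uniformly in $t$. As $\mu\to\infty$, the norm $\|R(v)+\cos(\lambda t+\mu x_1)F\|_1$ converges, uniformly in $\lambda$ and $t$, to the mean over one period in $\vartheta$ of $\|R(v)+F\cos\vartheta\|_1$. This is clear when $R(v)$ is a continuous function, and the general case follows by approximation. The mean is at least $r$ by convexity. It is also at least $\frac12\|F\|_1$, as one sees by testing with $\cos\vartheta\,F/|F|$.

We choose $\mu$ and then $\lambda$ so large that $r_1:=\|R(v_1)\|_1$ satisfies
\begin{equation}\label{r1}
r_1\geq\max\{r,\tfrac12\|F\|_1\}-\e\quad\text{on }I,
\end{equation}
that $\|\partial_t(v_1-v)\|_1\leq\|F\|_1+\e$, and that $\|v_1-v\|_1$, $\|\nabla(v_1-v)\|_p^p$ and $|E(v_1)-E(v)|$ are at most $\e$. We have $r_1\leq r+\frac34b+o(1)$, and $b$ has a positive minimum on the time projection of $\supp F$. Hence $(v_1,U)$ is admissible for large $\lambda$.

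On $J$ we have $\max\{r,b/4\}\geq(r+b)/5=g/(5K_0)$. On the rest of $I\cap[0,T_0]$ we have $r\geq g/K_0-\e$. By \eqref{r1},
\begin{equation}\label{r1g}
r_1\geq g/(5K_0)-2\e\quad\text{on }I\cap[0,T_0].
\end{equation}

\medskip

\noindent\textbf{Step 2.} Let cut-off functions increase to the characteristic function of $U$. By Dini's theorem, one of them, $\zeta$, satisfies $\rho:=\|\zeta R(v_1)\|_1\geq r_1-\e$ on $I\cap[0,T_0]$ and on the time projection of $\supp F$. Fix an open set $V\Subset U$ containing $\supp\zeta$, and apply Proposition \ref{prop.step} to $v_1$ with a tolerance $\e'\leq\e$. Let $v'$ be the resulting map, and let $U'$ be $U$ with the new singular set removed. The sets $U'_t$ and $U_t$ differ by finitely many points. By \eqref{step1}, \eqref{step2} and the choice of $K_0$,
\[
E(v')+K_0\|R(v')\|_1\leq E(v_1)+K_0r_1+(1+K_0)\e'.
\]
Nothing changes outside the time projection of $\overline V$, which is a compact subset of $I_U$. Thus $(v',U')$ is admissible if $\e'$ is small.

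By \eqref{step2}, $g-g'\geq\theta\rho-2\e$ on $I$. With \eqref{r1g}, this gives \eqref{it1} for $q=1-\theta/(5K_0)$. By \eqref{r1}, $\|F\|_1\leq2\rho+4\e$ on $I$. Together with \eqref{step3}, these two inequalities give \eqref{it2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Let $K=\max\{K_0,C_2\}$, so that $(v_0,U_0):=(v,U)$ is admissible. Define $(v_{k+1},U_{k+1})$ from $(v_k,U_k)$ by Lemma \ref{lem.iter}, with $T_0=k+1$ and tolerance $2^{-k-1}\e$. The gaps $g_k=e-E(v_k)$ are nonnegative. By \eqref{it1}, they tend to zero at a geometric rate, uniformly on bounded time intervals. By \eqref{it2} and the boundedness of $N$, the sequence $v_k$ converges, locally uniformly in time, in $C(I;W^{1,p})\cap C^1(I;L^1)$. Call the limit $u$. It takes values in $N$, and $E(u)=e$.

Since $\|R(v_k)\|_1\leq g_k/K_0\to0$, the functions
\[
\Delta_pv_k=\partial_tv_k-R(v_k)-|\nabla v_k|^{p-2}A(v_k)(\nabla v_k,\nabla v_k)
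\]
converge in $L^1$, locally uniformly in time. Hence $u\in\X(I)$ and $R(u)=0$. Each $v_k-v$ has compact support in $U$, which gives (a). Summing \eqref{it2} over $k$ gives (c).
\end{proof}

\subsection{Global existence and non-uniqueness}

\begin{proof}[Proof of Theorem \ref{th.h}]
By Proposition \ref{prop.smooth}, $v\in\X([0,\infty))$. In order to apply Theorem \ref{th.main} with $U=\Omega\times(0,\infty)$, we must first remove the residual at $t=0$.

Let $0<\delta<\frac12$. Choose $\xi_i\in C_c^\infty(\Omega;\R^m)$, $i>k_0$, that converge to $R(v)(0)$ in $L^1$ and all lie within $\delta$ of it. Choose times $t_i\leq\delta$, strictly decreasing to zero, with $t_i\|\xi_i\|_{C^i}\leq2^{-i}\delta$. Let $b_i\in C_c^\infty((0,t_i))$ be nonnegative functions whose sum $b$ is at most $1$ and equals $1$ for small $t>0$. Take a fixed cut-off function $\beta(t)$, equal to $1$ for $t\leq\frac12$ and to $0$ for $t\geq1$, and put
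\[
\Xi(x,t):=\beta(t)\sum_i\xi_i(x)\int_0^tb_i,\qquad\tilde v:=\pi(v-\Xi).
\]
The series converges in every $C^j(\R^n)$, uniformly in $t$, and $\|\Xi(t)\|_{C^{k_0+1}}\leq\delta$. Moreover, $\Xi$ is smooth for $t>0$, and $\partial_t\Xi(t)\to R(v)(0)$ in $L^1$ as $t\to0$. Therefore $\tilde v\in\X([0,\infty))$ is smooth in $U$ and has the same initial and boundary values as $v$. Since $R(v)(0)$ is tangent to $N$, we have $R(\tilde v)(0)=0$.

As $\delta\to0$ we have, uniformly in $t$, that $\tilde v-v\to0$ in $W^{1,p}$ and that, in $L^1$,
\[
\partial_t(\tilde v-v)=-bR(v)+o(1),\qquad R(\tilde v)=(1-b)R(v)+o(1).
\]
We apply Theorem \ref{th.main} to $\tilde v$, with tolerance $\e/2$ and
\[
e(t)=E(\tilde v(t))+K\|R(\tilde v)(t)\|_1+\lambda\min\{t,1\}.
\]
The stated bounds hold if $\delta$ and $\lambda>0$ are small. Different values of $\lambda$ give different energies, hence different solutions. The last assertion of the theorem is the case $v(x,t)=u_0(x)$.
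\end{proof}

\begin{proof}[Proof of Theorem \ref{th.nonuniq}]
By the equation, $\Delta_pv$ is continuous on $\overline\Omega\times[0,T]$, so $v\in\X([0,T])$. By convexity of $E$,
\[
-\int_\Omega\Delta_pv(s)\cdot(v(t)-v(s))\leq E(v(t))-E(v(s))\leq-\int_\Omega\Delta_pv(t)\cdot(v(t)-v(s)).
\]
Thus $E(v(t))$ is of class $C^1$. Its derivative is $-\|\partial_tv(t)\|_2^2$, because $A$ takes normal values, and it is negative at $t_0$.

Take a cylinder $U=B\times(t_1,t_2)$ around $(x_0,t_0)$, inside the given neighborhood, such that $v$ is smooth in $U$ and the derivative of the energy is negative on $[t_1,t_2]$. Let $g\geq0$ be smooth and positive exactly on $(t_1,t_2)$. For all small $\lambda>0$, the function $e=E(v)+\lambda g$ is nonincreasing and satisfies \eqref{gap}. Theorem \ref{th.main} gives a solution with energy $e$ for each such $\lambda$.
\end{proof}

\subsection{Rigidity. Proof of Proposition \ref{prop.rigid}}\label{sub.rigid}

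\begin{proof}
(a) Fix $t$. By the equation, $\Delta_pu_j(t)$ is bounded in $L^1$. By Morrey's embedding, $u_j(t)\to v(t)$ locally uniformly, as well as weakly in $W^{1,p}$. Testing $\Delta_pu_j$ with $\xi(u_j-v)$, where $0\leq\xi\in C_c^\infty(\Omega)$, we obtain
\[
\int_\Omega\xi\,\big(a(\nabla u_j)-a(\nabla v)\big):\nabla(u_j-v)\to0.
\]
As $p>2$, the integrand controls $\xi|\nabla(u_j-v)|^p$. Hence $u_j(t)\to v(t)$ in $W^{1,p}_{\rm loc}$ for every $t$, and we pass to the limit in the weak form of \eqref{flow} by dominated convergence in $t$.

(b) We may assume that the sphere is centered at the origin. The equation then implies $u_j\wedge\partial_tu_j=\dv(u_j\wedge\nabla u_j)$. The maps $u_j$ converge strongly in every $L^r$ with $r<\infty$, while $\partial_tu_j$ and $\nabla u_j$ converge weakly in $L^q$ and $L^2$ respectively. The identity therefore passes to the limit and gives $v\wedge(\partial_tv-\Delta v)=0$, which is \eqref{flow}.
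\end{proof}

\section{Appendix}

It remains to prove Proposition \ref{prop.smooth}. The argument compares a function with its Taylor polynomials, as in Yomdin's quantitative form of Sard's theorem \cite{Yo}.

\begin{proof}[Proof of Proposition \ref{prop.smooth}]
(a) For $p\geq2$ the map $a$ is of class $C^1$, and the assertion is immediate. Let $p<2$ and write $k=k_0$. By scaling and homogeneity, we may assume that $Q=[0,1]^n$ and $\|g\|_{C^k}\leq1$.

First let $f:[0,1]\to\R$ satisfy $\|f\|_{C^k}\leq1$, and let $0<\delta\leq1$. Divide $[0,1]$ into at most $2\delta^{-1/k}$ intervals of length at most $\delta^{1/k}$. On each of them, the Taylor polynomial $P$ of degree $k-1$ satisfies $|f-P|\leq\delta$ and $\int|f'-P'|\leq\delta$. As $P$ has at most $k$ intervals of monotonicity, $\int_{\{|P|\leq2\delta\}}|P'|\leq4k\delta$. Summing over the intervals gives
\[
\int_{\{|f|\leq\delta\}}|f'|\leq C\delta^{1-1/k}.
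\]
Put $\epsilon=p-1-1/k>0$. Summing over the dyadic levels $2^{-i}\delta$, we get
\[
\int_{\{0<|f|\leq\delta\}}|f|^{p-2}|f'|\leq C\delta^\epsilon.
\]
We apply this to each component $f$ of $g$, along the lines parallel to each axis. Since $|g|^{p-2}\leq|f|^{p-2}$, and $f'=0$ a.e.\ on $\{f=0\}$, it follows that
\begin{equation}\label{crit}
\int_{\{0<|g|\leq\delta\}}|g|^{p-2}|\nabla g|\leq C\delta^\epsilon.
\end{equation}
Let $a_\delta(\xi)=a(\xi)\Theta(|\xi|/\delta)$, with $\Theta$ as in the proof of Lemma \ref{lem.block}. This map is smooth, equals $a$ for $|\xi|\geq\delta$, and satisfies $|Da_\delta(\xi)|\leq C|\xi|^{p-2}$. By \eqref{crit},
\[
\|a_\delta(g)-a_{\delta'}(g)\|_{W^{1,1}}\leq C\delta^\epsilon\qquad\text{for }0<\delta'<\delta.
\]
Hence $a_\delta(g)\to a(g)$ in $W^{1,1}$, uniformly on the unit ball of $C^k$. Each map $g\mapsto a_\delta(g)$ is continuous and bounded on that ball, and so is the limit.

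(b) Divide $Q$ into equal cubes $x_*+\varrho'[0,1]^n$ with $\varrho/2\leq\varrho'\leq\varrho$. The maps $y\mapsto M^{-1}\nabla w(x_*+\varrho'y)$ are uniformly bounded in $C^{k_0}([0,1]^n)$. By (a), the integral of $|\Delta_pw|$ over each small cube is at most $CM^{p-1}(\varrho')^{n-1}$, and summing over the cubes gives the result.
\end{proof}

\end{document}
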